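\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cone}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\Int}{\operatorname{Int}}

\title{Generic Finiteness of the Nonlinear Joint Spectral Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a generic finiteness theorem for the joint spectral radius (JSR) of homogeneous order-preserving maps. On every finite-dimensional cone, for every number of maps and every regularity $C^r$, $0\le r\le\infty$, an open and dense set of families has a dominant spectrum maximizing product. These families have a finitely generated extremal prenorm, and the polytopal algorithm of Deidda, Guglielmi and Tudisco certifies their JSR in finitely many steps. For $2\le r<\infty$ the same holds with probability one after an arbitrarily small random $C^r$ perturbation of any strongly positive family. The proof shows that an aperiodic optimal switching law would almost surely have nearly linear word complexity, and then rules such laws out. A bound from parametric shortest paths drives the reduction of complexity.
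\end{abstract}

\section{Introduction}

This paper concerns the worst-case growth of a switched system
\[
x_{k+1}=f_{a_k}(x_k),\qquad a_k\in\{1,\dots,m\},
\]
whose modes are homogeneous order-preserving maps of a cone. Motivated by deep networks with nonnegative weights, Deidda, Guglielmi and Tudisco \cite{DGT} extended the joint spectral radius to such systems and adapted the invariant polytope algorithm to them. When their algorithm stops, it returns the exact JSR together with an extremal prenorm. They prove that it stops for contracting families with a \emph{dominant product}, that is, a composition which attains the JSR and beats all essentially different compositions by a fixed margin. The usefulness of the method therefore depends on how common dominant products are. Related work gives a Berger--Wang formula on polyhedral cones \cite{LP}, as well as continuity and approximation results \cite{AGMM}, but does not address this point.

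For matrices the question is classical. Lagarias and Wang \cite{LW} conjectured that the JSR of a finite family is always attained by a finite product. Bousch and Mairesse \cite{BM} disproved this, and there are counterexamples among pairs of positive matrices \cite{JP}. Maesumi \cite{Ma} conjectured that the counterexamples form a null set. This \emph{generic finiteness conjecture} is the expected explanation for the practical success of polytope methods \cite{GP}. We prove its counterpart for the nonlinear JSR.

\medskip
\noindent\textbf{Main result} (Theorem~\ref{thm:main}). \emph{In every dimension, on every solid closed cone and for every $0\le r\le\infty$, an open and dense set of $m$-tuples of homogeneous order-preserving $C^r$ maps has a dominant product, and the polytopal algorithm started from this product stops. For $2\le r<\infty$ this also holds almost surely after a small random $C^r$ perturbation of any strongly positive family.}
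\medskip

The perturbations are nonlinear, so the theorem does not settle Maesumi's conjecture for matrices. In fact, our conclusion is false within the linear class: on an open set of pairs of $2\times2$ matrices the maximizing product is not unique \cite{BL}.

The closest earlier results belong to ergodic optimization \cite{Je}, where Hunt and Ott \cite{HO} conjectured that optimal orbits are typically periodic. Contreras \cite{Co} proved this for generic Lipschitz potentials over expanding maps, and Huang, Lian, Ma, Xu and Zhang \cite{HLMXZ} reached the class $C^1$. Their perturbations imitate the distance to a periodic orbit and need not be small in $C^2$. Probabilistic versions appear in \cite{BZ,DLZ,HKL}, and joint perturbations of map and potential in \cite{HHJL}. Gao, Shen and Zhang \cite{GSZ} treat smooth and analytic potentials over analytic expanding maps of the circle. Our problem differs from theirs in two respects. The state space has arbitrary dimension, and the projective maps may overlap and have critical points.

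We borrow several ideas. Subactions are standard \cite{Je}. Short cycles come from Bressaud and Quas \cite{BQ}, and well separated cycles from \cite{Co,HLMXZ}. Perturbations by random series follow \cite{BZ,DLZ}. We remove overlaps by transversality, in the manner of \cite{PS}, and we count candidate optimal cycles by Gusfield's argument \cite{Gu}. The reduction of complexity in Section~\ref{sec:complexity} and the argument of Section~\ref{sec:finite} are, to our knowledge, new.

\subsubsection*{Structure of the paper and main contributions}

Section~\ref{sec:prelim} rewrites the JSR as an optimal average along a contracting switched system and states the main theorem. We then suppose that no product is optimal and study a minimal set $X$ of optimal switching sequences.
\begin{itemize}
\item Section~\ref{sec:entropy} shows that $X$ almost surely has zero entropy.
\item Section~\ref{sec:overlap} deduces that, along $X$, the state determines the past.
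\item Section~\ref{sec:complexity} shows that, at resolution $e^{-L}$, there are only $o(\log L)$ states at which $X$ offers a choice of mode.
\item Section~\ref{sec:finite} derives a contradiction, so that an optimal product exists.
\item Section~\ref{sec:algorithm} proves dominance, openness and termination of the algorithm.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Let $\cone$ be a closed pointed convex cone with nonempty interior in a real vector space of dimension $q+1\ge2$. We write $x\le y$ if $y-x\in\cone$ and $x\ll y$ if $y-x\in\Int\cone$, and we put $M(x/y)=\inf\{s:x\le sy\}$. Fix a linear form $\psi$ that is positive on $\cone\setminus\{0\}$, and identify $Z=\{x\in\cone:\psi(x)=1\}$ with a compact convex subset of $\R^q$.

Let $\A=\{1,\dots,m\}$ and $\F=(f_a)_{a\in\A}$. For a word $w=w_0\cdots w_{n-1}$ put $f_w=f_{w_{n-1}}\circ\dots\circ f_{w_0}$. The JSR is
\[
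\rho(\F)=\lim_{n\to\infty}\ \max_{|w|=n}\ \max_{x\in Z}\ \psi(f_w(x))^{1/n}.
\]
For a single continuous homogeneous order-preserving map, $\rho(f)=\lim\psi(f^n(x))^{1/n}$ for every $x\in\Int\cone$, and $f(x)\ge\theta x$ with $x\ne0$ implies $\rho(f)\ge\theta$ \cite[Proposition 5.3.6]{LN}.

\begin{definition}
For $0\le r\le\infty$, let $\HH^r$ be the space of families $(f_a)_{a\in\A}$ of homogeneous order-preserving maps $\cone\to\cone$ whose restrictions to $Z$ are $C^r$, with the topology of $C^r(Z)$. A $C^1$ family is \emph{strongly positive} if $Df_a(x)$ maps $\cone\setminus\{0\}$ into $\Int\cone$ for all $x\in Z$ and $a\in\A$.
\end{definition}

Strong positivity is $C^1$-open among homogeneous maps. It implies that the maps preserve order and send $\cone\setminus\{0\}$ into $\Int\cone$.

\begin{definition}
A nonempty word $w$ is \emph{maximizing} if $\rho(f_w)=\rho(\F)^{|w|}>0$. It is \emph{dominant} if, in addition, it is not a proper power and there is $\theta<1$ such that $\rho(f_v)\le\theta\rho(\F)^{|v|}$ for every nonempty word $v$ that is not a power of a cyclic permutation of $w$.
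\end{definition}

For a strongly positive family and $t\in Z$, write
\[
f_a(t)=e^{\varphi(t,a)}\,T_a(t),\qquad T_a(t)\in Z .
\]

\begin{lemma}\label{lem:contract}
Every strongly positive family has a $C^1$-neighborhood on which the following holds with fixed $Z_0$, $d$ and $\tau<1$. The maps $T_a$ send $Z$ into a compact convex set $Z_0\subset\Int Z$. They are $\tau$-contractions for a metric $d$ on $Z_0$ that is bi-Lipschitz to the Euclidean metric and has diameter at most $1$.
\end{lemma}

\begin{proof}
Compactness gives $Z_0$, and also $\theta\in(0,1)$ with $Df_a(x)h\ge\theta\psi(h)f_a(y)$ for all $x,y\in Z$ and $h\in\cone$. Let $x,y\in Z_0$ and $sy\le x\le s'y$, so that $s\le1\le s'$. Integrating along segments gives
\[
\big(s+\theta(1-s)\big)f_a(y)\le f_a(x)\le\big(s'-\theta(s'-1)\big)f_a(y).
\]
The optimal $1/s$ and $s'$ are bounded on $Z_0$. Hence Hilbert's metric $\log(s'/s)$ is contracted by a uniform factor. Take for $d$ a multiple of this metric.
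\end{proof}

A \emph{potential} is a Lipschitz function $u$ on $Z_0\times\A$, where distinct letters are at distance $1$. Its norm $\|u\|$ is the sum of its supremum norm and its Lipschitz constant. Let $z_w$ be the fixed point of $T_w$, and put
\[
S_wu(t)=\sum_{i<|w|}u(T_{w_0\cdots w_{i-1}}t,w_i),\qquad
\lambda_w(u)=\frac{S_wu(z_w)}{|w|},\qquad
\beta(u)=\sup_w\lambda_w(u).
\]
The functions $S_wu$ are $\|u\|/(1-\tau)$-Lipschitz. Hence $\rho(f_w)=e^{|w|\lambda_w(\varphi)}$ and $\rho(\F)=e^{\beta(\varphi)}$. For the same reason, the \emph{subaction} $V_u(t)=\sup_w(S_wu(t)-|w|\beta(u))$ is finite and $\|u\|/(1-\tau)$-Lipschitz. It satisfies
\begin{equation}\label{eq:sub}
u(t,a)-\beta(u)\le V_u(t)-V_u(T_at).
\end{equation}
We call $\beta(\varphi)-\lambda_w(\varphi)$ the \emph{defect} of $w$.

Let $\sigma$ be the shift on $\A^\Z$, and fix $z_*\in Z_0$. The \emph{state} of $x\in\A^\Z$ is $\pi x=\lim_nT_{x_{-n}\cdots x_{-1}}z_*$, so that $\pi\sigma x=T_{x_0}\pi x$. A subshift is \emph{calibrated} if, for $u=\varphi$, equality holds in \eqref{eq:sub} at $(\pi x,x_0)$ for all its points $x$. A weak limit of periodic measures with defect tending to zero has calibrated support. Thus minimal calibrated subshifts exist.

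\paragraph{Random perturbations.}
Fix a smooth $\chi:\R^q\to[0,1]$ that equals $1$ on $[-1,1]^q$, vanishes outside $[-2,2]^q$, and satisfies $\sum_{z\in\Z^q}\chi(t-z)=3^q$. A mollified indicator of $[-\frac32,\frac32]^q$ will do. The \emph{probes of level} $j\ge0$ are the functions
\[
g(t,a')=\mathbf 1_{a'=a}\,\chi\big(2^j(t-z)\big)\,\ell(t),\qquad a\in\A,\quad z\in2^{-j}\Z^q,
\]
whose support meets $Z\times\A$. Here either $\ell=2^{-j}$ (a \emph{flat} probe) or $\ell(t)=t_i-z_i$ for some $i$ (a \emph{linear} probe). The \emph{plateau} of $g$ is $(z+[-2^{-j},2^{-j}]^q)\times\{a\}$. There are $O(2^{qj})$ probes of level $j$, and their supports have bounded overlap. They satisfy $\|g\|=O(1)$ and $\|g\|_{C^r}=O(2^{(r-1)j})$.

Let $2\le r<\infty$, and let $\F\in\HH^r$ be strongly positive, with data $(T^0,\varphi^0)$. For each probe $g$ of level $j$ choose independent uniform variables
\[
b_g\in[-\varepsilon2^{-rj},\varepsilon2^{-rj}]^q,\qquad c_g\in[-\varepsilon2^{-rj},\varepsilon2^{-rj}].
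\]
Let $\F^{b,c}$ be the family with data
\[
T_a=T_a^0+\sum_g g(\cdot,a)\,b_g,\qquad \varphi=\varphi^0+\sum_gc_g\,g .
\]
It is within $O(\varepsilon)$ of $\F$ in $C^r$. We take $\varepsilon>0$ so small that all these families are strongly positive and lie in the neighborhood of Lemma~\ref{lem:contract}.

\begin{theorem}\label{thm:main}
Call a family \emph{certified} if it has a dominant word, it has a finitely generated extremal prenorm, and the polytopal algorithm started from the dominant word stops (see Section~\ref{sec:algorithm}).
\begin{enumerate}
\item For $2\le r<\infty$ and every strongly positive $\F\in\HH^r$, the family $\F^{b,c}$ is almost surely certified.
\item For $0\le r\le\infty$, the certified families contain an open and dense subset of $\HH^r$.
\end{enumerate}
\end{theorem}

\paragraph{Conventions.}
Given $b$, call $c$ \emph{exceptional} if $\F^{b,c}$ has no maximizing word. For exceptional $c$, let $X$ be a minimal calibrated subshift. Let $p(L)$ be its number of words of length $L$, and put
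\[
\Gamma=\{(\pi x,x_0):x\in X\},\qquad Y=\pi(X).
\]
Once $b$ is fixed, ``almost surely'' means: for all exceptional $c$ outside a null set, and for every choice of $X$. Constants, and the meaning of ``large'', may depend on $b$, $c$ and $X$, but not on the scale or the probe. We put $A=q+r+1$.

\section{The entropy of optimal switching}\label{sec:entropy}

In this section $b$ is arbitrary and fixed. An \emph{$\eta$-cycle} is a cyclic sequence $(t_i,a_i)\in\Gamma$ with $d(T_{a_i}t_i,t_{i+1})\le\eta$ for all $i$. Let $n(L)$ be the least length of a $\tau^L$-cycle. A $0$-cycle would give a maximizing word. Therefore $X$ is infinite, no orbit of $X$ repeats a state, and, by compactness, $n(L)$ increases to infinity.

For a probe $g$ put
\[
\Delta_g(h)=\beta(\varphi+hg)+\beta(\varphi-hg)-2\beta(\varphi).
\]
Let $\mu$ be an invariant probability measure on $X$, and let $\bar\mu$ be its image on $\Gamma$. Let $\omega$ be the uniform measure on an $\eta$-cycle, or on the periodic orbit of a word of defect at most $\eta$. Then
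\begin{equation}\label{eq:basic}
\Big|\int g\,d\omega-\int g\,d\bar\mu\Big|\le\frac{\Delta_g(h)+C\eta}{h},\qquad 0<h\le1 .
\end{equation}
Indeed, summing \eqref{eq:sub} gives $\int(\varphi\pm hg)\,d\omega\le\beta(\varphi\pm hg)+C\eta$, while $\int\varphi\,d\omega\ge\beta(\varphi)-C\eta$. Likewise $\mp h\int g\,d\bar\mu\le\beta(\varphi\mp hg)-\beta(\varphi)$. Combining these inequalities gives \eqref{eq:basic}.

\begin{lemma}\label{lem:stable}
There is $\alpha>0$ such that, almost surely, all $\mu$ and $\omega$ as above and all potentials $u$ satisfy
\[
\Big|\int u\,d\omega-\int u\,d\bar\mu\Big|\le C\|u\|\,\eta^\alpha .
\]
\end{lemma}

\begin{proof}
As a function of $c_g$, the quantity $\beta(\varphi)$ is convex with bounded slopes. Its second difference with step $h$ therefore has integral $O(h^2)$ over $\R$. So $\mathbb E\,\Delta_g(h)\le C2^{rj}h^2$ for probes of level $j$. Consequently the sum of $2^{-Aj}h^{-3/2}\Delta_g(h)$, over all probes and all dyadic $h\le1$, has finite expectation. Since $\Delta_g$ is monotone, almost surely $\Delta_g(h)\le C2^{Aj}h^{3/2}$ for all $g$ and all $h\le1$.

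With $h=\eta^{2/3}$, the right side of \eqref{eq:basic} is $O(2^{Aj}\eta^{1/3})$. A potential $u$ is uniformly within $C2^{-j}\|u\|$ of a combination of flat probes of level $j$ with coefficients $O(2^j\|u\|)$. The difference of the two integrals of $u$ is thus at most $C\|u\|(2^{-j}+2^{(A+q+1)j}\eta^{1/3})$. Optimizing $j$ finishes the proof.
\end{proof}

The next lemma is due to Bressaud and Quas \cite{BQ}. We include its short proof.

\begin{lemma}\label{lem:BQ}
We have $n(L)=e^{o(L)}$.
\end{lemma}

\begin{proof}
Let $h$ be the entropy of $X$. Form the digraph on the words of length $L$, with an arc $v\to v'$ whenever $vv'$ is a word of $X$. Suppose it has no cycle of length at most $k$. Then a walk through $k$ vertices is determined by its set of vertices, so
\[
e^{kLh}\le p(kL)\le\binom{p(L)}{k}\le(e\,p(L)/k)^k .
\]
Hence $k\le e\,p(L)e^{-Lh}=e^{o(L)}$. A cycle of this digraph spells a periodic word all of whose subwords of length $L+1$ occur in $X$. Such a word gives a $\tau^L$-cycle.
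\end{proof}

\begin{proposition}\label{prop:entropy}
Almost surely, $X$ has zero topological entropy.
\end{proposition}

\begin{proof}
Suppose that an ergodic measure $\mu$ on $X$ has entropy $h>0$. Put $k=n(L)-1$, $L_1=\kappa_0L$ and $L_2=\kappa_0L_1$, where $\kappa_0=\lceil2/\alpha\rceil$. Let $O$ be a shortest $\tau^{L_2}$-cycle. Apply Lemma~\ref{lem:stable} to the distance from the states of $O$. For large $L$ we obtain a set of $x$, of measure at least $1/2$, such that both $\pi x$ and $\pi\sigma^kx$ are within $\tau^{L_1}$ of states of $O$. Label $x$ by such a pair of states.

We claim that the label determines $x_0\cdots x_{k-1}$. Suppose that $x$ and $y$ have the same label and first differ at position $i\in[0,k)$. Then $d(\pi\sigma^ix,\pi\sigma^iy)\le2\tau^{L_1}$. Put
\[
u(t,a)=\mathbf 1_{a=x_i}\max\{0,\ \tau^L/2-d(t,\pi\sigma^ix)\}.
\]
The sum of $u$ over the first $k$ steps of $x$ is at least $\tau^L/2$. The corresponding sum for $y$ is zero: at time $i$ the letter is wrong, and at the other times the state is more than $\tau^L$ from $\pi\sigma^iy$, because $k<n(L)$. Close both paths by the same arc of $O$. This gives two $O(\tau^{L_1})$-cycles of equal length $e^{o(L)}$. By Lemma~\ref{lem:stable}, the two sums differ by at most $e^{o(L)}\tau^{\alpha L_1}\le e^{o(L)}\tau^{2L}$, a contradiction.

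Thus $n(L_2)^2$ words of length $k$ cover half of the measure. The Shannon--McMillan--Breiman theorem gives $n(\kappa_0^2L)^2\ge e^{h(n(L)-1)/2}$ for all large $L$. Since $n(L)\to\infty$, iterating this inequality contradicts Lemma~\ref{lem:BQ}. The variational principle completes the proof.
\end{proof}

\section{Overlaps and critical points}\label{sec:overlap}

We now use the randomness of $b$.

\begin{proposition}\label{prop:overlap}
For almost every $b$ the following holds. Let $X$ be any subshift of zero entropy in which no orbit repeats a state. Then $(t,a)\mapsto T_at$ is injective on $\Gamma$, and $DT_a(t)$ is invertible for every $(t,a)\in\Gamma$.
\end{proposition}

\begin{proof}
Every such $X$ lies in one of the countably many subshifts of finite type of entropy less than $\frac12\log(1/\tau)$. Fix one of them, say $\Sigma$. Its word complexity satisfies $p_\Sigma(n)^2\tau^n\to0$.

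\emph{Injectivity.} Fix a flat probe $g$ and vary only the first coordinate of $b_g$. After rescaling, this adds $s\chi(2^j(t-z))e_1$ to one map $T_a$. Write $\pi^s$ for the resulting state map. By contraction, $|\pi^sx-\pi^{s'}x|\le C|s-s'|$. The bound improves to $C\tau^n|s-s'|$ if the $n$ pairs $(\pi^s\sigma^{-i}x,x_{-i})$, $1\le i\le n$, avoid the support of $g$. Here $C$ does not depend on $g$.

Fix a large $n_0$. Call $(s,x,y)$ \emph{isolated} if $(\pi^sx,x_0)$ is interior to the plateau of $g$, while $(\pi^sy,y_0)$ and the $n_0$ preceding pairs of both $x$ and $y$ avoid the support. This condition is open. The isolated triples are therefore covered by countably many boxes $I\times U\times U'$ of isolated triples, with $I$ an interval and $U,U'$ cylinders. On such a box, the first coordinate $G_{x,y}(s)$ of $\pi^s\sigma x-\pi^s\sigma y$ satisfies
\[
|G_{x,y}(s)-G_{x,y}(s')|\ge|s-s'|/2 .
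\]
Changing $x$ and $y$ outside the positions $-n+1,\dots,0$ changes $G_{x,y}$ by $O(\tau^n)$. So the zeros of all the $G_{x,y}$ with $x\in U\cap\Sigma$ and $y\in U'\cap\Sigma$ are covered by $p_\Sigma(n)^2$ sets of diameter $O(\tau^n)$. They form a null set. By Fubini's theorem, for almost every $b$, no pair $x,y\in\Sigma$ isolated by some probe has $\pi\sigma x=\pi\sigma y$.

Now let $x,y\in X$ satisfy $(\pi x,x_0)\ne(\pi y,y_0)$ and $\pi\sigma x=\pi\sigma y$. No earlier pair of $x$ or of $y$ equals $(\pi x,x_0)$, because this would repeat a state. So a flat probe of high level isolates $x,y$, which is excluded.

\emph{Invertibility.} Vary the coefficients $\Xi\in\R^{q\times q}$ of the linear probes with given $j,z,a$. On their plateau, $T_at=\widetilde T_at+\Xi(t-z)$, where $\widetilde T_a$ is bounded in $C^2$. Moreover $|\pi^\Xi x-\pi^{\Xi'}x|\le C2^{-j}|\Xi-\Xi'|$. For large $j$, the map
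\[
\Xi\longmapsto D\widetilde T_a(\pi^\Xi x)+\Xi
\]
therefore shrinks distances by a factor of at most $2$. It changes by $O(\tau^n)$ when $x$ is changed outside the positions $-n,\dots,-1$. In a bounded set of matrices, the $\delta$-neighborhood of the singular ones has measure $O(\delta)$. So the set of $\Xi$ for which this matrix is singular for some $x\in\Sigma$ has measure $O(p_\Sigma(n)\tau^n)$ for every $n$, and is null. Every point of $\Gamma$ is interior to plateaus of all levels. Fubini's theorem concludes the proof.
\end{proof}

From now on, fix $b$ as in Proposition~\ref{prop:overlap}. Almost surely, $(t,a)\mapsto T_at$ is then a locally bi-Lipschitz homeomorphism from $\Gamma$ onto $Y$. Each $y\in Y$ has a unique previous state $Ry\in Y$ and a unique past $\cdots x_{-2}x_{-1}$. By compactness there is $\Lambda\ge2$ such that
\begin{equation}\label{eq:expand}
\begin{gathered}
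d(Ry,Ry')\le\Lambda\, d(y,y'),\\
d(y,y')<\Lambda^{-k}\ \Longrightarrow\ \text{the pasts of $y$ and $y'$ have the same last $k$ letters.}
\end{gathered}
\end{equation}
Induction on $k$ gives a shadowing property. If $(t_i,a_i)$ is an $\eta$-cycle, $d(y,t_i)\le\eta$ and $(2\Lambda)^k\eta<1$, then
\begin{equation}\label{eq:shadow}
\text{the past of $y$ ends in }a_{i-k}\cdots a_{i-1},\qquad d(R^ky,t_{i-k})\le(2\Lambda)^k\eta .
\end{equation}

Let $[v]\subset Y$ be the set of states whose past ends in $v$. It has diameter at most $\tau^{|v|}$. Put $Y_w=R^{|w|}[w]$. This is the set of states at which $w$ is \emph{admissible}, in the sense that all its steps lie in $\Gamma$.

Any $t,t'\in Y$ are joined by a \emph{chain}: a sequence of at most $p(L)$ steps in $\Gamma$, with jumps of size at most $2\tau^L$, including those at the two ends. To see this, follow an orbit from $t$ until it is $\tau^L$-close to $t'$, which happens by minimality. Then erase the loops it makes through the sets $[v]$, $|v|=L$. In particular, every point of $\Gamma$ lies on a $2\tau^L$-cycle of length at most $p(L)+1=e^{o(L)}$.

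\begin{lemma}\label{lem:language}
Almost surely there is an integer $\kappa$ such that the following holds for large $L$. Let $w$ be the word of a $\tau^L$-cycle, or a word of defect $O(\tau^L)$, with $|w|\le\tau^{-\alpha L/2}$. Then every word of $X$ of length at most $L/\kappa$ occurs in $w^\infty$. In particular, $n(\kappa k)>k$ for large $k$.
\end{lemma}

\begin{proof}
Let $O$ be the cycle, or the periodic orbit of $w$. Apply Lemma~\ref{lem:stable} to the distance from $\Gamma$. It shows that every point of $O$ is within $C\tau^{\alpha L/2}$ of $\Gamma$. Now apply the lemma to the distance from $O$, both for $O$ and for a $2\tau^L$-cycle of length $e^{o(L)}$ through a given point of $\Gamma$. It shows that this point is within $C\tau^{\alpha L/2}$ of $O$.

Thus $w$ is the word of an $O(\tau^{\alpha L/2})$-cycle whose states are $O(\tau^{\alpha L/2})$-dense in $Y$. The first assertion follows from \eqref{eq:shadow}. For a shortest cycle it gives $n(\kappa k)\ge p(k)$, and $p(k)>k$ by the Morse--Hedlund theorem.
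\end{proof}

The states at which $X$ nearly offers a choice are
\[
W_L=\{t\in Y:\ d(t,Y_a)\le\tau^L\text{ for at least two letters }a\}.
\]
Since $X$ is infinite, some state has two admissible letters. Hence $W_L$ contains a nonempty open subset of $Y$. Let $B(L)$ be the least integer such that, for every $L'\le L$, the set $W_{L'}$ can be covered by $B(L)$ sets of diameter at most $\tau^{L'}$.

\begin{lemma}\label{lem:tree}
Almost surely there is an integer $C_1$ such that the following holds for large $k$. Let $E\subset Y$ have diameter at most $\tau^{C_1k}$. Consider the tree of words of length at most $k$ that are admissible at some point of $E$.
\begin{enumerate}
\item For distinct $w,w'$ in the tree, the sets $T_w(E\cap Y_w)$ and $T_{w'}(E\cap Y_{w'})$ are more than $\tau^{C_1k}$ apart.
\item At most $B(C_1k)$ of these sets meet $W_{C_1k}$. Hence the tree has at most $B(C_1k)$ branching words and at most $mB(C_1k)$ words of length $k$.
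\end{enumerate}
\end{lemma}

\begin{proof}
Choose $C_1$ with $2\Lambda\tau^{C_1}\le\tau^\kappa$. Suppose $t\in E\cap Y_w$, $t'\in E\cap Y_{w'}$, $|w|\le|w'|$ and $d(T_wt,T_{w'}t')\le\tau^{C_1k}$. By \eqref{eq:expand}, $w'=vw$ for some word $v$, and $d(T_vt',t')\le2\Lambda^k\tau^{C_1k}\le\tau^{\kappa k}$. Since $n(\kappa k)>k$, the word $v$ is empty. This proves (1), and the first part of (2) follows. If $w$ is branching, then $T_w(E\cap Y_w)$ meets two of the sets $Y_a$, and so it meets $W_{C_1k}$.
\end{proof}

\begin{lemma}\label{lem:pB}
Almost surely there is an integer $C_0$ with $p(k)\le1+mC_0k\,B(C_0k)$ for all $k$.
\end{lemma}

\begin{proof}
Let $N(L)$ be the least number of subsets of diameter at most $\tau^L$ needed to cover $Y$. In such a cover, a set meeting two of the $Y_a$ lies in $W_L$. Replace all these sets by $B(L)$ sets covering $W_L$. Taking images under the admissible letters gives $N(L+1)\le N(L)+mB(L)$. Finally $N(0)=1$, and $p(k)\le N(C_0k)$ by \eqref{eq:expand} if $\tau^{C_0}<1/\Lambda$.
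\end{proof}

\section{The complexity of optimal switching}\label{sec:complexity}

We alternate between two implications. Low complexity makes $\beta$ very flat, and flatness limits the number of branching states.

\subsection{Low complexity implies flatness}

\begin{definition}
An \emph{$L$-polygon} with $s$ sides is a cyclic sequence $(t_i,t_i',w^i)$, $i\in\Z/s\Z$, such that
\[
t_i,t_i'\in Y_{w^i},\qquad d(T_{w^i}t_i,T_{w^i}t_i')\le\tau^L,\qquad d(t_i',t_{i+1})\le\tau^L .
\]
Its functional is $\D(u)=\sum_i\big(S_{w^i}u(t_i)-S_{w^i}u(t_i')\big)$.
\end{definition}

Since equality holds in \eqref{eq:sub} on $\Gamma$, every $L$-polygon satisfies
\begin{equation}\label{eq:Dphi}
|\D(\varphi)|\le Cs\tau^L .
\end{equation}
The next proposition says that probes obey almost the same bound.

\begin{proposition}\label{prop:flat}
Let $H(L)=L^{1/30}$ or $H(L)=2\log L$, and put $G(L)=2\big(H(2L)\log_2(2L)\big)^2$. Almost surely the following holds. If $p(L)\le e^{H(L)}$ for all large $L$, then for all large $L$
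\begin{equation}\label{eq:flat}
|\D(g)|\le s(2k+2)\,2^{Aj}e^{G(L)}\tau^L
\end{equation}
for every probe $g$ of level $j$ and every $L$-polygon with $s$ sides and words of length at most $k$.
\end{proposition}

\begin{proof}
We use Gusfield's bound \cite{Gu}. Take a digraph with $N$ vertices, without parallel arcs, whose arc weights are affine in a real parameter. The maximal weight of a walk of length $n$ with given endpoints is a convex piecewise affine function of the parameter. Let $P(n)$ be the largest possible number of its pieces. Splitting walks at the midpoint gives $P(n)\le N(P(\lfloor n/2\rfloor)+P(\lceil n/2\rceil))$. Hence $P(n)\le(2N)^{\lceil\log_2n\rceil}$.

\emph{Step 1: candidate words.} Fix integers $\kappa,i_0$ with $2^{i_0}\ge4\kappa^2$, a probe $g$, and all coefficients except $c_g$. We define sets $\PP_i$, $i\ge i_0$, of words of length at most $e^{H(2^i)}$. They will not depend on $c_g$. The set $\PP_{i_0}$ consists of all such words.

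Let $w\in\PP_i$ and $L=2^i$. Consider the words $v$ of length $2L$ all of whose subwords of length $\lfloor L/\kappa\rfloor$ occur in $w^\infty$. There are at most $|w|^{3\kappa}$ of them. Make them the vertices of a de Bruijn digraph, in which the arc that appends the letter $a$ to $v$ has weight $\varphi(T_vz_*,a)$. This weight is affine in $c_g$. For each base vertex, each length at most $e^{H(2L)}$ and each affine piece of the maximal weight of a closed walk, put the word of the lexicographically first walk realizing that piece into $\PP_{i+1}$. Gusfield's bound gives
\[
|\PP_{i+1}|\le|\PP_i|\,e^{CH(2^{i+1})^2},\qquad\text{so}\qquad \log|\PP_i|\le Ci\,H(2^i)^2,
\]
with constants depending only on $m,\kappa,i_0$.

\emph{Step 2: one candidate is nearly optimal.} There is a constant $C'$, independent of $c$, with two properties. A periodic word whose subwords of length $L+1$ occur in $X$ has defect at most $C'\tau^L$, by \eqref{eq:sub}. Also, the mean weight of a closed walk in a de Bruijn digraph of order $L$, weighted as above, is within $C'\tau^L$ of the true average of $\varphi$.

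Suppose that $p(L)\le e^{H(L)}$ for large $L$. Take $\kappa$ from Lemma~\ref{lem:language}, and take $i_0$ large. We claim that every $\PP_i$ contains a word of defect at most $3C'\tau^{2^i}$. The de Bruijn digraph formed by the words of $X$ of lengths $L$ and $L+1$ has a cycle of length at most $p(L)$. This settles $i=i_0$. Suppose that $w\in\PP_i$ is such a word. By Lemma~\ref{lem:language}, its digraph contains all words of $X$ of length $2L$. It therefore contains a cycle of length at most $e^{H(2L)}$ and defect at most $C'\tau^{2L}$. A selected walk has at least the same mean weight, and so has defect at most $3C'\tau^{2L}$.

\emph{Step 3: second differences.} The defect of a word is a nonnegative convex function of $c_g\in\R$. The set where it is at most $3C'\tau^{2^i}$ is thus an interval. Put $h=2^{-Aj}e^{-i^2H(2^i)^2}$. The probability that $c_g$ is within $h$ of an endpoint of this interval, for some word of $\PP_i$, is $O(2^{rj}h|\PP_i|)$. This is summable over all $g$ and $i$. Apply the Borel--Cantelli lemma for each of the countably many pairs $(\kappa,i_0)$. Almost surely, for all large $i$ and all $g$, the word of Step 2 keeps its defect bound at $c_g\pm h$. Since $\lambda_w$ is affine, $\Delta_g(h)\le6C'\tau^{2^i}$.

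\emph{Step 4: polygons.} Given a large $L$, choose $i$ with $L\le2^i<2L$. Put $\bar g=g-\int g\,d\bar\mu$ and $\epsilon=2^{Aj}e^{G(L)}\tau^L$. By \eqref{eq:basic} and Step 3, the sum of $\bar g$ over an $O(\tau^L)$-cycle of length at most $2p(L)+1$ has modulus at most $\epsilon/2$.

Fix $t_*\in Y$. For each $t\in Y$ choose a chain from $t_*$ to $t$ and a chain back. Let $U(t)$ be the sum of $\bar g$ over the first chain. Closing two paths by the same return chain gives
\[
|U(t)-U(t')|\le\epsilon\ \text{ if }d(t,t')\le\tau^L,\qquad
|U(T_at)-U(t)-\bar g(t,a)|\le\epsilon\ \text{ on }\Gamma .
\]
Summing these inequalities around the polygon proves \eqref{eq:flat}.
\end{proof}

\subsection{Flatness limits branching}

Let $r_1>0$ be a small constant, fixed in the next proof. Consider the following property.
\begin{quote}
$Q(L,K)$: let $w,w'$ be words of length $K$ with different first letters. Let $t,t'\in Y$ each lie within $\tau^L$ of both $Y_w$ and $Y_{w'}$, and suppose $d(t,t')\le r_1$. Then $d(t,t')\le\tau^{L-K}$.
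\end{quote}

\begin{lemma}\label{lem:Q}
Almost surely the following hold.
\begin{enumerate}
\item For each rational $\gamma\in(0,1)$, the property $Q(L,\lfloor\gamma L\rfloor)$ holds for all large $L$.
\item If \eqref{eq:flat} holds for all large $L$ and $K(L)/G(L)\to\infty$, then $Q(L,K(L))$ holds for all large $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $t,t',w,w'$ violate $Q(L,K)$, so that $\delta=d(t,t')>\tau^{L-K}$. Put
\[
\D_0(u)=S_wu(t)-S_wu(t')-S_{w'}u(t)+S_{w'}u(t').
\]
Move $t,t'$ to nearby points of $Y_w$ and of $Y_{w'}$. This gives an $L'$-polygon with two sides, where $L'\le L$ and $\tau^{L'}\asymp\tau^K\delta$. Its functional differs from $\D_0(u)$ by $O(\|u\|\tau^L)$. By \eqref{eq:Dphi},
\begin{equation}\label{eq:tie}
|\D_0(\varphi)|\le C\tau^K\delta .
\end{equation}

Fix a large $n_0$. Since $n(L)\to\infty$, an admissible path cannot return near its initial state within $n_0$ steps. Choose a level $j_0$ such that the supports of its probes are much smaller than the least return distance, and choose $r_1$ much smaller than $2^{-j_0}$. Take a linear probe $g$ of level $j_0$ with letter $w_0$, whose plateau contains $t$ and $t'$, and whose coordinate is the largest coordinate of $t-t'$.

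The terms of $\D_0(g)$ at time $0$ contribute at least $\delta/C$ in modulus, because $w_0'\ne w_0$. The terms at times $1,\dots,n_0$ vanish. The remaining terms total $O(\tau^{n_0}\delta)$, with a constant independent of $j_0$. For $n_0$ large enough, we obtain
\begin{equation}\label{eq:slope}
|\D_0(g)|\ge\delta/C .
\end{equation}
In case (2), on the other hand, \eqref{eq:flat} gives $|\D_0(g)|\le CKe^{G(L)}\tau^K\delta$. This contradicts \eqref{eq:slope}.

In case (1), replace $t,t'$ by $T_vz_*,T_{v'}z_*$, where $v,v'$ consist of the last $L$ letters of their pasts. Both \eqref{eq:tie} and \eqref{eq:slope} persist. So $\D_0(g)\ne0$ and $|\D_0(\varphi)|\le L\tau^K|\D_0(g)|$. For fixed $g,v,v',w,w'$, the quantity $\D_0(\varphi)$ is affine in $c_g$ with slope $\D_0(g)$. This event thus has probability $O(L\tau^K)$. By Proposition~\ref{prop:entropy}, $X$ lies in a subshift of finite type $\Sigma$ of entropy less than $\frac\gamma5\log(1/\tau)$. Then $\sum_Lp_\Sigma(L)^4L\tau^{\gamma L}<\infty$. Apply the Borel--Cantelli lemma for each of the countably many triples $(\gamma,\Sigma,j_0)$.
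\end{proof}

\begin{lemma}\label{lem:recursion}
Fix an integer $e_0\ge1$ with $\tau^{e_0}\le1/2$, and put $C_2=4C_1$. If $K$ is large, $L\ge2C_2K$, and $Q(L-e_0,K)$ holds, then $W_L$ can be covered by $m^3B(C_2K)^5$ sets of diameter at most $\tau^L$.
\end{lemma}

\begin{proof}
Write $B=B(C_2K)$, $J=K+e_0$ and $W=W_{L-e_0}$. Cover $W\subset W_{2C_1K}$ by $B$ sets of diameter at most $\tau^{2C_1K}$. By Lemma~\ref{lem:tree}, at most $mB$ words of length $K$ are admissible in the $\tau^{L-e_0}$-neighborhood of each set. Classify a point of $W$ by its set and by two words, with different first letters, that are admissible within $\tau^{L-e_0}$ of it. There are at most $m^2B^3$ classes. By $Q(L-e_0,K)$, each has diameter at most $\tau^{L-J}$. By Lemma~\ref{lem:tree} again, at most $mB$ words of length $J$ are admissible in each class.

Let $y\in W_L$. By minimality there is a least $n=n_y\ge J$ with $R^ny\in W$. Put $y(i)=R^{n-i}y$ for $0\le i\le n$. Then $y(i)\notin W$ for $1\le i\le n-J$. Label $y$ by the class of $y(0)$ and by the next $J$ letters. There are at most $m^3B^4$ labels.

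Let $y,y'$ have the same label. Then $d(y(J),y'(J))\le\tau^L$. For $J\le i\le n_{y'}-J$, the state $y'(i)$ is not in $W$, so all states within $\tau^L$ of it have the same unique admissible letter. Throughout this range, the two paths therefore use the same letters and stay $\tau^L$-close, as long as both are defined. If $n_y\le n_{y'}-J$, then $y'(n_y)$ is within $\tau^L$ of $y\in W_L$. It would then lie in $W$, which is false. Hence $|n_y-n_{y'}|<J$.

Let $n_*$ be the least value of $n_y$ for a given label, and put $i_*=\max\{J,n_*-J\}$. The states $y(i_*)$ with this label form a set $E$ of diameter at most $\tau^L$. Each such $y$ lies in $W_L\cap T_w(E\cap Y_w)$ for some word $w$ with $|w|\le2J$. By Lemma~\ref{lem:tree}, at most $B$ words $w$ occur. Each of them gives a set of diameter at most $\tau^L$.
\end{proof}

\begin{proposition}\label{prop:few}
Almost surely, $B(L)=o(\log L)$. Moreover, for large $L$ we have $p(L)\le L^2$, and \eqref{eq:flat} holds with $G(L)=O(\log^4L)$.
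\end{proposition}

\begin{proof}
We apply Lemmas~\ref{lem:Q} and~\ref{lem:recursion} three times.

First take $K\approx\gamma L$. Then $\log B(L)\le5\log B(C_2\gamma L)+C$. For small $\gamma$ this yields $\log B(L)=O(L^{1/40})$. By Lemma~\ref{lem:pB}, $p(L)\le e^{L^{1/30}}$ for large $L$. Proposition~\ref{prop:flat} now applies, with $G(L)\le L^{1/12}$ for large $L$.

Next take $K\approx L^{1/11}$. Then $\log B(L)\le5\log B(L^{1/10})+C$. Since $\log5/\log10<0.7$, we get $\log B(L)=O((\log L)^{0.7})$. Hence $p(L)\le L^2$ for large $L$, and Proposition~\ref{prop:flat} applies with $G(L)=O(\log^4L)$.

Finally take $K\approx\log^5L$. Then
\[
\log B(L)\le5\log B(\log^6L)+C=O\big((\log\log L)^{0.7}\big),
\]
and so $B(L)=o(\log L)$.
\end{proof}

\section{Existence of a spectrum maximizing product}\label{sec:finite}

\begin{theorem}\label{thm:finite}
Almost surely, $\F^{b,c}$ has a maximizing word.
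\end{theorem}

\begin{proof}
We show that the almost sure properties established above are contradictory. The plan is to build two accurate cycles that differ by much more than their errors. Since branching is rare, their difference produces a polygon on which a single probe violates \eqref{eq:flat}.

\emph{Step 1: two cycles.} Since $n(L)\le p(L)\le L^2$, there are arbitrarily large $\ell$ such that $n(L)<2n(\ell)$ for $L=\lceil1.1\,\ell\rceil$. Let $O=(t_i,a_i)$ be a shortest $\tau^L$-cycle, of length $n$. Its states are pairwise at least $\tau^\ell/2$ apart. Otherwise it would split into two $\tau^\ell$-cycles, one of length at most $n/2<n(\ell)$.

Some point of $Y$ is farther than $\eta=\tau^\ell/(8\Lambda)$ from all states of $O$. Suppose not. If $d(y,t_i)\le\eta$, then by \eqref{eq:shadow} the last letter of $y$ is $a_{i-1}$ and $d(Ry,t_{i-1})\le\tau^\ell/4$. Separation then forces $d(Ry,t_{i-1})\le\eta$. So the past of $y$ is periodic, which is impossible.

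Let $O'$ be a $2\tau^L$-cycle through this distant point, of length $n'\le L^2+1$. Consider the signed measure on $Y$
\[
\nu=n'\sum_{t\in O}\delta_t-n\sum_{t\in O'}\delta_t .
\]
It consists of $nn'\le L^5$ positive unit atoms and as many negative ones. For such measures let $\|\cdot\|$ be the Kantorovich norm. It is the least total length of a matching between positive and negative atoms, and also the supremum of the integrals of $1$-Lipschitz functions. Put $\delta=\|\nu\|$. Testing against the distance from $O$, and using Lemma~\ref{lem:stable}, we obtain
\[
\tau^\ell/(8\Lambda)\le\delta\le CL^5\tau^{\alpha L}.
\]

Let $\nu_v$ be the restriction of $\nu$ to $[v]$. For $|v|\le2\sqrt L$, by \eqref{eq:expand}, an optimal matching never joins $[v]$ to its complement. Thus $\nu_v$ has total mass zero, and $\sum_{|v|=k}\|\nu_v\|=\delta$ for $k\le2\sqrt L$.

By \eqref{eq:shadow}, for $i\le\sqrt L$ the map $R^i$ permutes the states of each cycle up to an error $\tau^Le^{O(\sqrt L)}$. Errors of this size respect the sets $[v]$. Since $\delta\ge\tau^{L/1.1}/(8\Lambda)$, it follows that
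\begin{equation}\label{eq:conserve}
\Big\|\nu_v-\sum_{|w|=i}R^i_*\nu_{vw}\Big\|\le\tau^{\sqrt L}\delta\qquad(i\le\sqrt L,\ \ |v|+i\le2\sqrt L).
\end{equation}
Also $\|\nu_{vw}\|\le\tau^{|w|}\|R^{|w|}_*\nu_{vw}\|$, because $T_w$ inverts $R^{|w|}$ on $[vw]$.

\emph{Step 2: a gap between branchings.} Put $k_0=\lfloor\sqrt L\rfloor$ and $k_1=\lfloor L^{1/3}\rfloor$. Choose a word $v^*$ of length $k_0$ with $\|\nu_{v^*}\|\ge\delta/p(k_0)\ge\delta/L$. Let $v^0$ be its prefix of length $k_0-k_1$. Lemma~\ref{lem:tree} applies to $E=[v^0]$ with $k=2k_1$. It shows that the extensions of $v^0$ in $X$, up to length $k_0+k_1$, branch at no more than $B(L)=o(\log L)$ different lengths.

Let $M_0$ be a large integer constant, chosen in Step 4. The number of disjoint intervals $[K,(M_0+1)K]$ that fit in $[L^{1/4},k_1]$ grows like $\log L$. So there is an integer $K\ge L^{1/4}$, with $J=M_0K$ and $K+J\le k_1$, such that no extension of $v^0$ branches at a length $k$ with
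\[
K\le|k-k_0|\le K+J .
\]

Let $v$ and $v^-$ be the prefixes of $v^*$ of lengths $k_0-K$ and $k_0-K-J$. Then $v$ is the only extension of $v^-$ of its length. Since $\|\nu_{v^-}\|\le\delta$, inequality \eqref{eq:conserve} gives $\|\nu_v\|\le2\tau^J\delta$.

Let $w$ range over the words of length $2K$ such that $vw$ occurs in $X$. By Lemma~\ref{lem:tree} there are at most $L$ of them. Each $vw$ has a unique continuation by $J$ more letters, which we write $v\hat w$. Put $\xi_w=R^{2K}_*\nu_{vw}$. This measure has mass zero, and its atoms lie in $[v]\cap Y_{\hat w}$. Applying \eqref{eq:conserve} to $v$ and to $v^*$ gives
\begin{equation}\label{eq:cancel}
\Big\|\sum_w\xi_w\Big\|\le3\tau^J\delta,\qquad \sum_w\|\xi_w\|\ge\frac{\delta}{2L}.
\end{equation}

\emph{Step 3: extracting a polygon.} Take an optimal matching of the atoms of $\sum_w\xi_w$. For each matched pair, draw an arc from the word that owns the negative atom to the word that owns the positive atom. At each word the in-degree equals the out-degree. The resulting multigraph therefore splits into simple directed cycles.

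Along such a cycle $w^1,\dots,w^s$, let $t_i$ be the atom at which it enters $w^i$, and let $t_i'$ be the atom at which it leaves. Then $d(t_i',t_{i+1})\le3\tau^J\delta$. The pairs $(t_i,t_i')$, over all cycles, form a matching of the atoms of each $\xi_w$. If all of them had length at most $3\tau^{J/2}\delta$, we would get $\sum_w\|\xi_w\|\le3L^5\tau^{J/2}\delta$, contrary to \eqref{eq:cancel}. So, for some cycle and a suitable numbering,
\[
D:=d(t_1,t_1')=\max_id(t_i,t_i')>3\tau^{J/2}\delta .
\]
Let $L'$ be the largest integer with $\tau^{L'}\ge\tau^{J/2}D$. Then $J/2-1\le L'\le L$, and $(t_i,t_i',\hat w^i)$ is an $L'$-polygon. Its words $w^1,\dots,w^s$ are distinct.

\emph{Step 4: a probe that detects the polygon.} The constants $C_3,C_4,C_5$ below do not depend on $M_0$. Choose an integer $C_3\ge2$ with $\tau^{C_3}\le\Lambda^{-3}$. The states $y=T_{w^1}t_1$ and $y'=T_{w^1}t_1'$ satisfy
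\[
\Lambda^{-2K}D\le d(y,y')\le\tau^{k_0-k_1}.
\]
Choose a linear probe $g$ as follows. Its letter is the one that follows $w^1$ in $\hat w^1$, and its coordinate is the largest coordinate of $y-y'$. Its plateau contains $y$ and $y'$, and its support has diameter at most $\tau^{C_1C_3K}$. This is possible at a level $j\le C_4K$.

In $\D(g)$, the term of the first side at time $2K$ has modulus at least $\Lambda^{-2K}D/C$. Every other term at a time at most $C_3K$ corresponds to a prefix different from $w^1$. It vanishes by Lemma~\ref{lem:tree}(1), applied to $E=[v]$ with $k=C_3K$. The later terms total at most $Cs\tau^{C_3K}D\le CL\Lambda^{-3K}D$. Since $K\ge L^{1/4}$, we conclude that
\[
|\D(g)|\ge\Lambda^{-2K}D/(2C).
\]
On the other hand $s\le L$, the words $\hat w^i$ have length at most $L$, and $G(L')\le K$. So \eqref{eq:flat} gives
\[
|\D(g)|\le e^{C_5K}\tau^{M_0K/2}D .
\]
If $M_0$ is chosen with $e^{C_5}\tau^{M_0/2}<\Lambda^{-3}$, these two bounds are incompatible for large $L$.

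Hence, for almost every $b$, the exceptional $c$ form a null set. Having a maximizing word is a Borel condition on $(b,c)$, so Fubini's theorem completes the proof.
\end{proof}

\section{Polytopal algorithm}\label{sec:algorithm}

We first pass from maximizing words to dominant ones.

\begin{proposition}\label{prop:dominant}
Almost surely, $\F^{b,c}$ has a dominant word.
\end{proposition}

\begin{proof}
Fix $b$ and a word $w$ whose periodic orbit $(z_i,w_i)$ has distinct states. Let $r_0<1$ be smaller than one third of their mutual distances. For a large $j$, let $u$ be the sum of the flat probes of level $j$ whose supports miss this orbit. Then $u\ge0$, it vanishes on the orbit, and $u\ge2^{-j}$ outside the $r_0$-neighborhood of the orbit.

Consider the $c$ for which $w$ is maximizing for $\varphi$, but for no $\varphi+hu$ with $h>0$. They meet each line in the direction $u$ in at most one point. Since $u$ involves finitely many probes, they form a null set. Discard these sets for all $w$.

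By Theorem~\ref{thm:finite}, almost surely there is a shortest maximizing word $w$. Its states are distinct, since otherwise its orbit would split into two shorter orbits, one of them maximizing. In particular $w$ is not a proper power. For some $h>0$ and every word $v$ we now have
\[
|v|\big(\beta(\varphi)-\lambda_v(\varphi)\big)\ge h\,S_vu(z_v).
\]
If the periodic orbit of $v$ leaves the $r_0$-neighborhood, the right side is at least $h2^{-j}$. Otherwise, by contraction, it follows the orbit of $w$ letter by letter. In that case $v$ is a power of a cyclic permutation of $w$.
\end{proof}

Let $\F\in\HH^0$ map $\cone\setminus\{0\}$ into $\Int\cone$. Let $w$ be a word of length $n$ that is not a proper power, and let $f_w(x_0)=\lambda^nx_0$ with $x_0\in\Int\cone$. Put $\tilde f_a=f_a/\lambda$. The polytopal algorithm \cite[Section 6]{DGT}, for the candidate $w$, begins by storing $x_0$. In each round it applies all the $\tilde f_a$ to the newly stored points. It stores an image unless that image is $\le$ a point already stored. It stops when a round stores nothing.

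The points $x_{i+1}=\tilde f_{w_i}(x_i)$, $i\in\Z/n\Z$, are said to have \emph{depth} $0$. For a nonempty word $v$ with $v_0\ne w_i$, the point $\tilde f_v(x_i)$, labelled by $(i,v)$, has depth $|v|$. We say that $w$ has a \emph{certificate} if, for some $k\ge1$, every point of depth $k$ is $\ll$ some point of smaller depth.

The passage from dominance to termination goes back to \cite{GP,DGT}. We need the following strict form of it, which is stable under perturbation.

\begin{proposition}\label{prop:cert}
\begin{enumerate}
\item If $w$ has a certificate, then $\rho(\F)=\lambda$, the word $w$ is dominant, and the algorithm stops. Moreover
\[
\Theta(x)=\min\{M(x/y):\ y\text{ has depth}<k\}
\]
is an extremal prenorm, that is, $\Theta(f_a(x))\le\rho(\F)\,\Theta(x)$ for all $a$ and $x$.
\item If $\F$ is strongly positive and $w$ is dominant, then $w$ has a certificate for every family in a neighborhood of $\F$ in $\HH^0$.
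\end{enumerate}
\end{proposition}

\begin{proof}
(1) Every image of a point of depth $<k$ is $\le$ such a point. Hence $\Theta(\tilde f_ax)\le\Theta(x)$ and $\rho(\F)=\lambda$. It also follows that every $\tilde f_v(x_0)$ is $\le$ some $\tilde f_{v'}(x_0)$ with $|v'|<k+n$. By induction, after round $i$ every $\tilde f_{v'}(x_0)$ with $|v'|\le i$ is $\le$ a stored point. So the algorithm stops within $k+n$ rounds.

Choose $\theta<1$ such that every point of depth $k$ is $\le\theta y$ for some $y$ of smaller depth. Apply the letters of $v^\infty$ to $x_0$, and use this bound whenever the depth reaches $k$. Each use gains a factor $\theta$. If the depth stays $0$ for $|v|+n$ consecutive steps, then $v$ is a power of a cyclic permutation of $w$, by the Fine--Wilf theorem. Otherwise a factor $\theta$ is gained in every $|v|+n+k$ steps, so $\rho(\tilde f_v)\le\theta^{1/(1+n+k)}$.

(2) Here $\lambda=\rho(\F)$. By \eqref{eq:sub}, the set $P$ of points of all depths is bounded. Put $\Theta_\infty(x)=\inf_{y\in P}M(x/y)$. This function is homogeneous and monotone, so it is continuous on $\Int\cone$. It is comparable to $\psi$ and does not increase under the maps $\tilde f_a$. Also $\Theta_\infty(x_i)=1$, since otherwise some $\tilde f_v$ would have spectral radius greater than $1$.

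We claim that no infinite word $v$ with $v_0\ne w_i$ keeps $\Theta_\infty(y_l)=1$ for all $l$, where $y_l=\tilde f_{v_0\cdots v_{l-1}}(x_i)$. Suppose one does. Then the $y_l$ lie in a compact subset of $\Int\cone$. The word between two late terms of a convergent subsequence has normalized spectral radius close to $1$. By dominance, it is a power of a cyclic permutation of $w$. Hence a tail of $v$ equals $(w')^\infty$, where $w'=w_i\cdots w_{i+n-1}$.

At the ends of the blocks $w'$, contraction and $\Theta_\infty(y_l)=1$ give $y_l\to x_i$. For such large $l$, the prefix $v_0\cdots v_{l-1}$ again has normalized spectral radius close to $1$. So it is a power of a cyclic permutation of $w$. It ends in $w'$, and is therefore a power of $w'$. This contradicts $v_0\ne w_i$ and proves the claim.

By K\"onig's lemma, there is $\theta<1$ such that $\Theta_\infty\le\theta$ at all points of large depth. By Dini's theorem, the infimum over the points of depth $<k$ converges to $\Theta_\infty$ uniformly on $Z_0$. This gives a certificate for $\F$.

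A family $\F'$ close to $\F$ in $\HH^0$ maps $\cone\setminus\{0\}$ into $\Int\cone$. By Brouwer's theorem, $f'_w$ has an eigenvector in $Z\cap\Int\cone$. As $\F'\to\F$, it tends to the unique eigenvector of $f_w$ in $Z$. A certificate consists of finitely many strict inequalities, so it persists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Propositions~\ref{prop:dominant} and~\ref{prop:cert}.

For part (2), we first show that strongly positive $C^\infty$ families are dense in $\HH^r$. Fix $x_*\in\Int\cone$ and a small $s>0$. If $r\ge1$, add $s\psi(x)x_*$ to each map and mollify on $Z$. If $r=0$, first replace $f_a(x)$ by the average of $f_a(Nx)$ against a smooth density on linear maps $N$ close to $x\mapsto x+s\psi(x)x_*$. These maps preserve $\cone$. The average is therefore homogeneous and order-preserving, and it is smooth near $Z$. Then add $s\psi(x)x_*$.

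Now take a strongly positive $C^\infty$ family and any finite $r'\ge2$. Part (1) gives arbitrarily $C^{r'}$-small perturbations with a dominant word. By Proposition~\ref{prop:cert}(2), all families $C^0$-close to such a perturbation are certified. In particular we may truncate its series, which makes it $C^\infty$. Since $r'$ is arbitrary, the interior of the set of certified families is dense in $\HH^r$.
\end{proof}

\begin{example}
The two-layer maps
\[
f_a(x)=\big(B_a(A_ax)^{\alpha_a}\big)^{1/\alpha_a}
\]
of \cite{DGT}, with entrywise powers, are smooth and strongly positive on the nonnegative orthant when $A_a$ and $B_a$ have positive entries and $\alpha_a>0$. So are positive matrices. Let the parameters range over a compact set. Then $\varepsilon$ can be chosen uniformly, and having a dominant word is an open condition on the parameters and on $(b,c)$. By Fubini's theorem, almost every single perturbation $(b,c)$ makes the family certified for Lebesgue almost every value of the parameters.
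\end{example}

\begin{remark}
The proof of Theorem~\ref{thm:finite} uses only that $\varphi^0$ is Lipschitz. Applied to $-\varphi^0$, it shows that almost surely the infimum of $\rho(f_w)^{1/|w|}$ is attained as well.
\end{remark}

\begin{remark}
The positive counterexamples of \cite{JP} show that Theorem~\ref{thm:main} cannot hold for every strongly positive family. Our proof gives no bound on the length of the dominant word. It uses probes of small support, so it does not cover the real-analytic topology or perturbations confined to a fixed finite-dimensional architecture.
\end{remark}

\end{document}
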